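\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\bO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\Large\bf A short proof of the normal form theorem for\\ piecewise-smooth monodromic singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Chen and Zhang obtained normal forms of every order for planar piecewise-analytic systems at a monodromic singular point of FF, FP or PP type, by solving homological equations coefficient by coefficient. We prove their theorem without solving any system of coefficient equations. A focus side is settled by one integration over half a turn and a dimension count. On a parabolic side the normalizing coordinates are written down from a flow box, which also gives a convergent PP normal form. We then recover their theorems on Lyapunov constants and orders, correcting the value of one positive constant.
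\end{abstract}

\section{Introduction and main results}

Normal forms reduce the local study of a vector field to a few essential terms. In a piecewise-smooth system there are two vector fields to simplify, and the two changes of coordinates must agree where the fields meet. Our purpose is to show that, at a monodromic singular point, this constraint can be met with almost no computation.

Let $Z^\pm=(X^\pm,Y^\pm)$ be real analytic vector fields near the origin $O$. We write $(Z^+,Z^-)$ for the system
\begin{equation}\label{sys}
(\dot x,\dot y)=\begin{cases}Z^+(x,y)&\text{if }y>0,\\ Z^-(x,y)&\text{if }y<0,\end{cases}
\end{equation}
with switching line $\Sigma=\{y=0\}$. The setting is that of \cite{LCZ}, with orbits turning counterclockwise around $O$. Namely,
\begin{equation}\label{contact}
Y^\pm(x,0)=b^\pm x^{2\ell^\pm-1}+\bO(x^{2\ell^\pm}),\qquad b^\pm>0,\quad \ell^\pm\in\{1,2,\dots\},
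\end{equation}
and each side is of one of two kinds:
\begin{description}
\item[(F)] a {\it focus side}: $Z^\pm(O)=0$ and $DZ^\pm(O)$ has non-real eigenvalues, so that $\ell^\pm=1$;
\item[(P)] a {\it parabolic side}: $\mp X^\pm(O)>0$, so that $O$ is an invisible tangent point.
\end{description}
Naming the upper side first, one has the types FF, FP and PP of \cite{CGP}. A rotation by $\pi$ turns PF into FP.

Following orbits through the half planes $\pm y>0$ defines the half return maps $\Pi^\pm$ on $\Sigma$. The {\it Lyapunov constants} $V_k$ are the coefficients of the displacement map (see \cite{CGP,NS})
\[
\Delta(x)=(\Pi^-)^{-1}(x)-\Pi^+(x)=\sum_{k\ge1}V_kx^k,\qquad 0<x\ll1 .
\]
The {\it order} of $O$ is $\varsigma=(k-1)/2$ if $V_k$ is the first nonzero constant, and $+\infty$ if all of them vanish. Using one field on both sides gives the usual order of a smooth focus.

We use the same transformations as \cite{LCZ}. Call an analytic local diffeomorphism $\Phi$ at $O$ {\it admissible}, with {\it trace} $\xi$, if
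\[
\Phi(x,0)=(\xi(x),0),\qquad \xi(x)=x+\bO(x^2),\qquad \det D\Phi(O)>0 .
\]
Its second component is $y$ times a positive function, so it preserves both half planes. Hence two admissible maps $\Phi^\pm$ with the same trace, used on $\pm y\ge0$, form a homeomorphism near $O$, whose inverse is formed by $(\Phi^\pm)^{-1}$. Given such a pair and positive analytic {\it time factors} $K^\pm$, we say that \eqref{sys} is {\it equivalent} to $(K^+\Phi^+_*Z^+,\,K^-\Phi^-_*Z^-)$. Equivalences can be composed, and they carry oriented orbits to oriented orbits.

For FF type, Chen and Zhang \cite{CZ} found normal forms of the first and second order. Esteban, Freire, Ponce and Torres treated PP type to any order, using quasi-homogeneous expansions and maps that fix $\Sigma$ pointwise \cite{E1,E2}. They also gave a complex FF normal form with one term in each degree \cite{E3}. Li, Chen and Zhang \cite{LCZ} covered all three types, with normal forms that display the first nonzero Lyapunov constant. Their proof consists of three inductions. The first solves $2k+2$ real linear equations in each degree $k$ on a focus side. The second solves quasi-homogeneous equations on a parabolic side, in four cases. The third repeats the second with a prescribed trace. The sequel \cite{CLL} takes these normal forms from \cite{LCZ} and builds algorithms on them.

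The following is \cite[Theorem 1.1]{LCZ}, with the addition of statement (i).

\begin{thm}\label{T1}
Let $N\ge1$. According as $O$ is of type FF, FP or PP, system~\eqref{sys} is equivalent to a system $(F^+,F^-)$, $(F^+,P^-)$ or $(P^+,P^-)$, where
\begin{align*}
F^\pm&=(-y,\,x)+\sum_{k=1}^{N+1}\gamma_k^\pm y^{k-1}\,(x,\,y)+G^\pm_{N+2},\\
P^+&=\Big(-1,\ x^{2\ell^+-1}+\sum_{k=2}^{N+1}\sigma_k^+x^{2\ell^++k-2}\Big)+R_N^+,\qquad
P^-=\big(1,\ x^{2\ell^--1}\big)+R_N^- .
\end{align*}
Here $G^\pm_{N+2}$ contains only terms of degree at least $N+2$, and $R_N^\pm$ only terms of quasi-homogeneous degree at least $N$. The latter means that, when $x,y$ have weights $1,2\ell^\pm$, the monomials in its two components have weights at least $N+1$ and $N+2\ell^\pm$ respectively.

The time factor depends only on $y$ on a focus side and only on $x$ on a parabolic side. In addition, we can arrange whichever of the following we wish:
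\begin{description}
\item[(i)] $R_N^-=0$, and for PP type one equivalence, independent of $N$, gives exactly
\begin{equation}\label{exact}
P^+=(-1,\ f(x)),\qquad P^-=(1,\ x^{2\ell^--1}),
\end{equation}
where $f(x)=x^{2\ell^+-1}+\bO(x^{2\ell^+})$ is analytic;
\item[(ii)] the substitutions $(\Phi^\pm)^{-1}$ and the time factors $K^\pm$ are polynomial.
\end{description}
\end{thm}

For completeness we also prove the two theorems which \cite{LCZ} derives from these normal forms. Put
\begin{equation}\label{Ck}
C_k(\gamma)=e^{\gamma\pi}\int_0^\pi\big(e^{\gamma\theta}\sin\theta\big)^{k-1}d\theta>0 .
\end{equation}

\begin{thm}\label{T2}
Consider a normal form as in Theorem~\ref{T1}, or any system equivalent to it. Then $V_1$ is given by the table below. If $2\le k\le N+1$ and $V_1=\dots=V_{k-1}=0$, then $V_k=c_k\delta_k$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&V_1&\delta_k&c_k\\ \hline
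{\rm FF}&e^{\gamma_1^+\pi}-e^{-\gamma_1^-\pi}&\gamma_k^++(-1)^{k-1}\gamma_k^-&C_k(\gamma_1^+)\\
{\rm FP}&e^{\gamma_1^+\pi}-1&\gamma_k^+&C_k(0)\\
{\rm PP}&0&\sigma_k^+\ (k\text{ even}),\quad 0\ (k\text{ odd})&2/(k+2\ell^+-1)
\end{array}
\]
\end{thm}

This is \cite[Theorem 1.2]{LCZ}, except that we keep \eqref{Ck} as an integral. The closed form stated for it there is right for $\gamma=0$, by Wallis' formula, but not in general; see Example~\ref{ex2}.

\begin{thm}\label{T3}
Let $O$ be of type FF or FP, and let $\varsigma^\pm$ be its order as a focus of $Z^\pm$, with the convention $\varsigma^-=+\infty$ for type FP. Put $m=\min\{\varsigma^+,\varsigma^-\}$. Then the order $\varsigma$ of $O$ for \eqref{sys} is not an integer smaller than $m$. If $\varsigma^+\ne\varsigma^-$, then also $\varsigma\le m$.
\end{thm}

This is \cite[Theorem 1.3]{LCZ} with its five cases merged.

Our proof of Theorem~\ref{T1} rests on three observations. On a focus side, half a turn of a linear orbit begins and ends on $\Sigma$, where the correction to the coordinates vanishes, and this makes the homological equation uniquely solvable. On a parabolic side the field is regular, so no expansion is needed. Finally, the one reparametrization of $\Sigma$ that is required can be applied to the whole plane before the upper side is normalized, so traces never have to be matched.

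Several ingredients are borrowed. Normalization degree by degree is Poincar\'e's, and integration along linear orbits is the classical idea of averaging. The linear step is in \cite{CZ}, maps fixing $\Sigma$ pointwise are used in \cite{E1,E2}, and complex coordinates in \cite{E3}. Exact normalization at a contact point goes back to Vishik \cite{V}; the analytic version \cite{CMN} covers a single field with $\ell=1$. Fazoli, Gouveia and Novaes \cite{FGN} use first integrals restricted to $\Sigma$ to characterize PP centers with $\ell^\pm=1$. None of these results is assumed below.

Section 2 contains four lemmas on a single vector field, of which Theorem~\ref{T1} needs only the first two. The theorems are proved in section 3. Section 4 discusses consequences and the computation of coefficients, and section 5 gives two examples.

\section{Preliminary lemmas}

In this section $Z=(X,Y)$ is either of $Z^\pm$, considered on a full neighborhood of $O$, and $z=x+iy$.

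An admissible map $\Phi=(\Phi_1,\Phi_2)$ preserves \eqref{contact} with the same $\ell$, because the second component of $\Phi_*Z$ at $(\xi(x),0)$ is $\partial_y\Phi_2(x,0)\,Y(x,0)$ and $\partial_y\Phi_2(O)>0$. It also preserves (F) and (P), because eigenvalues at an equilibrium are invariant and $D\Phi(O)$ fixes the horizontal vector $Z(O)$.

\begin{lm}\label{LF}
Let $Z$ satisfy \eqref{contact} and {\rm(F)}, and let $N\ge1$. An admissible map fixing $\Sigma$ pointwise and a time factor $K(y)$ bring $Z$ to the form
\begin{equation}\label{focus}
\dot z=\big(i+g(y)\big)z+\bO(|z|^{N+2}),\qquad g(y)=\sum_{k=1}^{N+1}\gamma_ky^{k-1},\quad\gamma_k\in\mathbb R .
\end{equation}
\end{lm}

\begin{proof}
Let $\lambda=\alpha+i\beta$, $\beta>0$, be an eigenvalue of $DZ(O)$, and let $bx+ay$ be the linear part of $Y$, so $b>0$. After the change $(x,y)\mapsto(x+(a-\alpha)y/b,\ \beta y/b)$, the second row of $DZ(O)$ is $(\beta,\alpha)$. The characteristic polynomial then forces the first row to be $(\alpha,-\beta)$. Thus $\dot z=\lambda z+\bO(|z|^2)$.

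{\it Step 1: the homological equation.} Let $\cH_k$ be the space of homogeneous polynomials of degree $k\ge2$ in $x,y$ with complex coefficients, and $\cH_k^0$ the subspace of those divisible by $y$. Put $Lp=(\alpha x-\beta y)p_x+(\beta x+\alpha y)p_y-\lambda p$. We claim that every $Q\in\cH_k$ can be written as
\begin{equation}\label{hom}
Q=Lp+c\,zy^{k-1},\qquad p\in\cH_k^0,\quad c\in\mathbb C .
\end{equation}
Both $\cH_k^0\times\mathbb C$ and $\cH_k$ have dimension $k+1$, so it suffices to show that $Q=0$ forces $(p,c)=0$. Along the arc $z=e^{\lambda t}$, $0\le t\le\pi/\beta$, equation~\eqref{hom} reads
\begin{equation}\label{arc}
\frac Qz=\frac{d}{dt}\Big(\frac pz\Big)+c\,y^{k-1}.
\end{equation}
The ends of the arc lie on $\Sigma$, where $p=0$, and $y>0$ between them. If $Q=0$, integration over the arc therefore gives $c=0$. Then $p/z$ is constant on the arc, hence zero. The arc meets every line through $O$ and $p$ is homogeneous, so $p=0$.

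{\it Step 2: iteration.} Suppose that $\dot z=\Lambda(y)z+Q+\bO(|z|^{k+1})$, where $Q\in\cH_k$ and $\Lambda$ is a complex polynomial with $\Lambda(0)=\lambda$. Take $p,c$ from \eqref{hom}. The admissible map $z\mapsto z-p(x,y)$ fixes $\Sigma$ pointwise, leaves the terms of degree less than $k$ unchanged, and replaces $Q$ by $Q-Lp=c\,zy^{k-1}$. We absorb $cy^{k-1}$ into $\Lambda$. Doing so for $k=2,\dots,N+1$ gives
\[
\dot z=\Lambda(y)z+\bO(|z|^{N+2}).
\]
The time factor $1/\im\Lambda(y)$ is positive near $O$. It yields \eqref{focus}, with $g$ the Taylor polynomial of degree $N$ of $\re\Lambda/\im\Lambda$.
\end{proof}

\begin{lm}\label{LP}
Let $Z$ satisfy \eqref{contact} and {\rm(P)}. An admissible map fixing $\Sigma$ pointwise and a time factor $K(x)$ bring $Z$ exactly to the form $(\operatorname{sgn}X(O),\ f(x))$, where $f(x)=x^{2\ell-1}+\bO(x^{2\ell})$ is analytic.
\end{lm}

\begin{proof}
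Let $\varphi_t$ be the flow of $Z$. The analytic map $(t,s)\mapsto\varphi_t(0,s)$ has Jacobian matrix $\operatorname{diag}(X(O),1)$ at the origin. So it has an analytic inverse $(T,H)$, and $\dot T=1$, $\dot H=0$ along orbits. Since $T_x(O)\ne0$, the equations
\begin{equation}\label{uv}
T(u,0)=T(x,y),\qquad v=H(x,y)-H(u,0)
\end{equation}
define analytic functions $u,v$ of $(x,y)$ near $O$. The map $(x,y)\mapsto(u,v)$ fixes $\Sigma$ pointwise, and its Jacobian matrix at $O$ is the identity. Differentiating \eqref{uv} along orbits gives
\[
\dot u=\frac1{T_x(u,0)},\qquad \dot v=-\frac{H_x(u,0)}{T_x(u,0)} .
\]
This field depends on $u$ alone and still satisfies \eqref{contact}. The time factor $|T_x(u,0)|$ thus turns it into $(\operatorname{sgn}X(O),\ \kappa u^{2\ell-1}+\bO(u^{2\ell}))$ with $\kappa>0$. It remains to replace $v$ by $v/\kappa$.
\end{proof}

The other two lemmas serve for Theorem~\ref{T2}. In both, $\Pi$ denotes the half return map through $y>0$.

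\begin{lm}\label{RF}
For system~\eqref{focus}, $\Pi(x)=-e^{\gamma_1\pi}x+\bO(x^2)$. Let $\tilde g$ and $\tilde\Pi$ belong to a second system of this form. If $g(y)-\tilde g(y)=\delta y^{k-1}+\bO(y^k)$ with $2\le k\le N+1$, then
\[
\tilde\Pi(x)-\Pi(x)=C_k(\gamma_1)\,\delta\,x^k+\bO(x^{k+1}).
\]
\end{lm}

\begin{proof}
In polar coordinates, \eqref{focus} gives $dr/d\theta=r\,g(r\sin\theta)+\bO(r^{N+2})$. The solutions $r,\tilde r$ of the two systems with value $x$ at $\theta=0$ both equal $xe^{\gamma_1\theta}+\bO(x^2)$ on $[0,\pi]$, and $\Pi(x)=-r(\pi)$, $\tilde\Pi(x)=-\tilde r(\pi)$. Subtracting the two equations gives, uniformly in $\theta$,
\[
\frac{d}{d\theta}(r-\tilde r)=\big(\gamma_1+\bO(x)\big)(r-\tilde r)+\delta\,x^ke^{k\gamma_1\theta}\sin^{k-1}\theta+\bO(x^{k+1}).
\]
Variation of constants on $[0,\pi]$ finishes the proof.
\end{proof}

\begin{lm}\label{RP}
Consider a field of the form $P^+$ in Theorem~\ref{T1}, with superscripts dropped. If $2\le k\le N+1$ and $\sigma_j=0$ for all even $j<k$, then
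\[
\Pi(x)=-x-\frac{1+(-1)^k}{k+2\ell-1}\,\sigma_kx^k+\bO(x^{k+1}).
\]
\end{lm}

\begin{proof}
Put $\sigma_1=1$, $x=\rho s$ and $y=\rho^{2\ell}w$. For bounded $(s,w)$ and small $\rho>0$, orbits satisfy $dw/ds=-\sum_{j=1}^{N+1}\sigma_j\rho^{j-1}s^{j+2\ell-2}+\bO(\rho^{N+1})$. The orbit through $(x,y)=(\rho,0)$ is therefore
\[
w(s)=\sum_{j=1}^{N+1}\sigma_j\rho^{j-1}\,\frac{1-s^{j+2\ell-1}}{j+2\ell-1}+\bO(\rho^{N+1}),\qquad -2\le s\le1 .
\]
This function is within $\bO(\rho)$ of $(1-s^{2\ell})/(2\ell)$ in the $C^1$ norm. So its only zero other than $1$ is $s_*=-1+\bO(\rho)$, and $w'=1+\bO(\rho)$ between $-1$ and $s_*$. Hence $s_*=-1-w(-1)(1+\bO(\rho))$. By hypothesis the terms with $j<k$ vanish at $s=-1$, and the formula follows from $\Pi(\rho)=\rho s_*$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{T1}]
A map fixing $\Sigma$ pointwise has the same trace as the identity. So Lemmas~\ref{LF} and~\ref{LP} can be applied on one side without changing the other.

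{\it Step 1: type FF.} Apply Lemma~\ref{LF} on each side. In real notation \eqref{focus} is $F^\pm$.

{\it Step 2: types FP and PP.} By Lemma~\ref{LP} we may assume $Z^-=(1,f^-(x))$ with $f^-(x)=x^{n-1}+\bO(x^n)$ and $n=2\ell^-$. The function
\[
\xi(x)=x\left(\frac n{x^n}\int_0^xf^-(s)\,ds\right)^{1/n}=x+\bO(x^2)
\]
is analytic and satisfies $\xi^{n-1}\xi'=f^-$. Use $(\xi(x),y)$ as coordinates on {\it both} sides. The lower field becomes $\xi'\cdot(1,\xi^{n-1})$, and the time factor $1/\xi'$ makes it $P^-$ with $R_N^-=0$. The upper field still satisfies \eqref{contact} and (F) or (P). Applying Lemma~\ref{LF} or Lemma~\ref{LP} to it gives $(F^+,P^-)$ or \eqref{exact}. In the second case the terms of $f$ of degree at least $N+2\ell^+$ make up $R_N^+$. This proves the theorem with (i).

{\it Step 3: statement} (ii). Replace $(\Phi^\pm)^{-1}$ and $K^\pm$ by their Taylor polynomials of degree $M=N+2\max\{\ell^+,\ell^-\}$. Truncation commutes with restriction to $\Sigma$, so the maps remain admissible with a common trace. The transformed fields change only in terms of ordinary degree at least $M$, and these belong to $G^\pm_{N+2}$ or $R^\pm_N$.
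\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
An equivalence with trace $\xi$ conjugates both half return maps by $\xi$. By the mean value theorem, the new displacement map $\hat\Delta$ satisfies
\[
\hat\Delta(\xi(x))=\xi\big((\Pi^-)^{-1}(x)\big)-\xi\big(\Pi^+(x)\big)=\Delta(x)\big(1+\bO(x)\big).
\]
So the first nonzero Lyapunov constant keeps its index and value, a fact established in the proof of \cite[Theorem 3.1]{CLL}. It is thus enough to treat the normal forms.

The reflection $(x,y,t)\mapsto(x,-y,-t)$ turns the lower field into an upper one with half return map $(\Pi^-)^{-1}$. It takes $F^-$ to the form \eqref{focus} with $\tilde g(y)=\sum_k(-1)^k\gamma_k^-y^{k-1}$. It takes $P^-$ to the form $P^+$ with $\ell=\ell^-$ and $\sigma_2=\dots=\sigma_{N+1}=0$. In that case Lemma~\ref{RP} gives $(\Pi^-)^{-1}(x)=-x+\bO(x^{N+2})$, which to this order is the half return map of $\dot z=iz$, where $\tilde g=0$.

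For FF and FP we thus have $g-\tilde g=\sum_k\delta_ky^{k-1}$ and use Lemma~\ref{RF}. For PP we use Lemma~\ref{RP} on the upper side. In each case we get the stated $V_1$, and $V_k=c_k\delta_k$ whenever $\delta_1=\dots=\delta_{k-1}=0$. Now $V_1=0$ exactly when $\delta_1=0$, and every $c_k$ is positive. By induction, the condition $\delta_1=\dots=\delta_{k-1}=0$ is equivalent to $V_1=\dots=V_{k-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix an integer $j$ with $0\le j\le m$, and take a normal form with $N>2j$. For a focus side, using its map and time factor on both half planes shows that $(Z^\pm,Z^\pm)$ is equivalent to $(F^\pm,F^\pm)$. For this system $\delta_k=(1+(-1)^{k-1})\gamma_k^\pm$. By Theorem~\ref{T2}, $\gamma^\pm_{2j+1}$ is zero if $j<\varsigma^\pm$ and nonzero if $j=\varsigma^\pm$. The same holds for a parabolic lower side if we set all $\gamma_k^-=0$.

For system~\eqref{sys}, $\delta_{2j+1}=\gamma^+_{2j+1}+\gamma^-_{2j+1}$. If $j<m$, this is zero, so $\varsigma\ne j$ by Theorem~\ref{T2}. If $j=m$ and $\varsigma^+\ne\varsigma^-$, exactly one summand is nonzero, so $\varsigma\le m$.
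\end{proof}

\section{Corollaries and discussions}

Centers of truncated normal forms are described in \cite[Corollary 4.2]{LCZ}. For PP type, the exact form \eqref{exact} makes truncation unnecessary. When $\ell^\pm=1$, the next statement is close to \cite[Theorem A]{FGN}.

\begin{cor}
A point $O$ of PP type is a center if and only if system~\eqref{sys} is equivalent to a system invariant under $(x,y,t)\mapsto(-x,y,-t)$.
\end{cor}

\begin{proof}
The symmetry gives $\Pi^\pm(x)=-x$, hence a center. Conversely, at a center Theorem~\ref{T2} applies to \eqref{exact} for every $N$ and gives $\sigma_k^+=0$ for all even $k$. Then $f$ is odd, so \eqref{exact} has the symmetry.
\end{proof}

On a focus side we claim no convergence as $N\to\infty$, and neither does \cite{LCZ}.

The coefficients remain explicitly computable. On a parabolic side, $T$ and $H$ are determined power by power in $x$ from
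\[
XT_x+YT_y=1,\quad T(0,y)=0,\qquad XH_x+YH_y=0,\quad H(0,y)=y .
\]
On a focus side, integrating \eqref{arc} gives
\begin{equation}\label{c}
c=\int_0^{\pi/\beta}\frac Qz\,dt\Big/\int_0^{\pi/\beta}y^{k-1}dt,\qquad z=e^{\lambda t}.
\end{equation}
Integrals can also be avoided. The basis $e_j=z^{k-j}y^j$ of $\cH_k$ satisfies $Le_j=j\beta e_{j-1}+d_je_j$, where $d_j=(k-j-1)\lambda+j\bar\lambda$ and $d_k\ne0$. For $Q=\sum Q_je_j$ and $p=\sum p_je_j$ with $p_0=0$, equation~\eqref{hom} therefore gives
\[
p_{j+1}=\frac{Q_j-d_jp_j}{(j+1)\beta}\quad(0\le j\le k-2),\qquad p_k=\frac{Q_k}{d_k},\qquad c=Q_{k-1}-d_{k-1}p_{k-1}-k\beta p_k .
\]

The proof also explains why different FF normal forms exist. In \eqref{hom} one may replace $zy^{k-1}$ by any $q\in\cH_k$ such that $q/z$ has nonzero integral over the arc. For instance, $z^k$ will do for even $k$ and $z|z|^{k-1}$ for odd $k$. Each choice gives a complex normal form with one term per degree, the kind studied in \cite{E3}. The advantage of the choice in \cite{LCZ} is that the imaginary parts of the nonlinear coefficients can be removed by a time factor.

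\section{Applications}

We first check \eqref{c} against a known value, and then test the constant in Theorem~\ref{T2} on a solvable system.

\begin{exam}
Take $\dot z=iz+Ax^2+Bxy+Cy^2$ for $y>0$, with $A,B,C\in\mathbb C$, and $\dot z=iz$ for $y<0$.
\end{exam}

Formula~\eqref{c} with $k=2$ gives
\[
c=\frac12\int_0^\pi e^{-it}\big(A\cos^2t+B\cos t\sin t+C\sin^2t\big)\,dt=\frac{B-iA-2iC}3 .
\]
Here $\gamma_1^\pm=\gamma_2^-=0$, $\gamma_2^+=\re c$ and $C_2(0)=2$. Hence $V_2=\frac23(\re B+\im A+2\im C)$, as in \cite[Example 5.1]{LCZ}.

\begin{exam}\label{ex2}
Take $\dot z=(i+\gamma+y^2)z$ for $y>0$ and $\dot z=(i-\gamma)z$ for $y<0$, with $\gamma\ne0$ real.
\end{exam}

This is an FF normal form with $\delta_1=\delta_2=0$ and $\delta_3=1$. The upper orbits solve the Bernoulli equation $dr/d\theta=\gamma r+r^3\sin^2\theta$, so
\[
\Delta(x)=e^{\gamma\pi}x\Big((1-2Jx^2)^{-1/2}-1\Big),\qquad
J=\int_0^\pi e^{2\gamma\theta}\sin^2\theta\,d\theta=\frac{e^{2\gamma\pi}-1}{4\gamma(1+\gamma^2)} .
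\]
Thus $V_3=e^{\gamma\pi}J=C_3(\gamma)$, in agreement with Theorem~\ref{T2}. The closed form in \cite[Theorem 1.2]{LCZ} gives $\pi e^{\gamma\pi}/(2+2\gamma^2)$ instead, which lacks the factor $(e^{2\gamma\pi}-1)/(2\gamma\pi)$. Since both versions of the constant are positive for all $k$, the correction does not affect the index or the sign of the first nonzero Lyapunov constant.

\end{document}
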